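\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Highly Symmetric Steiner Designs]{Highly Symmetric Steiner $t$-Designs\\ Exist for Every $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E10; Secondary 05B05, 20B25}
\keywords{Steiner designs, orbits on flags, unitriangular groups, hypergraph decompositions}

\begin{abstract}
Only four non-trivial Steiner $t$-designs with $t\ge4$ are flag-transitive, and none with $t\ge 6$ is even block-transitive. We show that infinite families nevertheless come very close to flag-transitivity. For all $3\le t<k$ there are infinitely many $t$-$(v,k,1)$ designs with a nilpotent group of automorphisms having only $O((\log v)^{t-1})$ orbits on flags. The group is point-transitive whenever $k$ and $t-1$ are coprime.

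For $t\ge4$ the exponent $t-1$ is best possible among solvable groups. When $k-t$ is small compared with $t$, it is best possible among all groups up to a term $O(k-t)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{Steiner $t$-design}, or \emph{$t$-$(v,k,1)$ design}, is a pair $\D=(X,\B)$ in which $X$ is a set of $v$ \emph{points} and $\B$ is a family of $k$-subsets of $X$, the \emph{blocks}, such that every $t$-subset of $X$ lies in exactly one block. It is \emph{non-trivial} if $t<k<v$. A \emph{flag} is a pair $(x,B)$ with $x\in B\in\B$. We measure the symmetry of $\D$ by the number of orbits of a group $G\le\Aut(\D)$ on the flags. For fixed $t$ and $k$, the number of flags has order $v^t$.

For $t\le3$, affine, projective and inversive geometries supply infinite families with a single orbit. For $t\ge4$, Huber~\cite{Hu4,HuCensus} proved that a single orbit occurs only in the Witt designs on $11$, $12$, $23$ and $24$ points. On the other hand, Keevash~\cite{Ke1} showed that Steiner $t$-designs exist for all $t$, by a randomized construction that provides no automorphisms. This leaves open how symmetric an infinite family of Steiner $t$-designs can be when $t\ge4$.

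We prove that polylogarithmically many orbits suffice for every $t$ and $k$, and we give lower bounds of the same form.

\begin{mthm*}
Let $3\le t<k$ be fixed. Then the following holds, with implied constants depending only on $k$.
\begin{enumerate}
\item[(1)] There are infinitely many $t$-$(v,k,1)$ designs with a nilpotent group of automorphisms having $O((\log v)^{t-1})$ orbits on flags and exactly $\gcd(k,t-1)$ orbits on points.
\item[(2)] If $t\ge4$, every solvable group of automorphisms of a $t$-$(v,k,1)$ design has $\Omega((\log v/\log\log v)^{t-1})$ orbits on blocks.
\item[(3)] If $t\ge K(k-t)$, where $K$ is an absolute constant, every group of automorphisms of a $t$-$(v,k,1)$ design has
\[\Omega\big((\log v/\log\log v)^{t-4(k-t)-3}\big)\]
orbits on blocks.
\end{enumerate}
\end{mthm*}

For example, there are infinitely many point-transitive $6$-$(v,7,1)$ designs with $O((\log v)^5)$ orbits on flags. Part~(1) is proved in Section~\ref{exist}, and Parts~(2) and~(3) in Section~\ref{nonexist}. For non-solvable groups outside the range of~(3) we have no general lower bound.

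\section{Earlier Results on Highly Symmetric Steiner Designs}\label{survey}

The known classifications rest on the classification of the finite simple groups. Kantor~\cite{Ka85} determined the point $t$-transitive Steiner $t$-designs. Buekenhout et al.~\cite{BDDKLS} determined the flag-transitive Steiner $2$-designs, apart from those with a one-dimensional affine group. The case $t\ge3$ was completed by Huber, whose result includes the following.

\begin{thm}[Huber~\cite{Hu4,HuCensus}]
A non-trivial flag-transitive Steiner $t$-design with $t\ge4$ is one of the Witt designs with parameters $4$-$(11,5,1)$, $4$-$(23,7,1)$, $5$-$(12,6,1)$ and $5$-$(24,8,1)$.
\end{thm}

Cameron and Praeger~\cite{CP} showed that a non-trivial block-transitive $t$-design of any index has $t\le7$, and conjectured that $t\le5$. For Steiner designs this is now a theorem of Huber~\cite{Hu7,HuCP} and of Wang, Huang and Liu~\cite{WHL}.

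On the side of existence, Keevash's theorem was reproved by Glock, K\"uhn, Lo and Osthus~\cite{GKLO} and extended in~\cite{Ke2}. Deterministic constructions for $k=t+1$ were recently given by Cui et al.~\cite{Cui}. Steiner $2$-designs with prescribed automorphisms are studied in~\cite{Ka19}. We know of no earlier infinite family, for any fixed $k>t\ge4$, with $v^{o(1)}$ orbits on blocks.

Our designs are built on the flats of $AG(d,p)$. For $t=2$ it is classical to place a copy of one design on every line. For larger $t$ we need a structure on every flat of dimension less than $t$, and by Proposition~\ref{noSL} the result cannot admit the full affine group when $t\ge4$. We use a Sylow $p$-subgroup of that group instead, which still has only polylogarithmically many orbits on $t$-sets. The main work is to choose one $t$-set from each orbit in such a way that the decomposition theorem of~\cite{Ke2} applies to the chosen sets.

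Three of our tools adapt known ideas. The weight correction in Lemma~\ref{frac} follows~\cite{BKLMO,GKLO}. The alternating sums in Lemma~\ref{transport} go back to Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wi}. The covering of an abelian group by subset sums of logarithmically many generating sets, used in Subsection~\ref{choice}, is in the spirit of Alon, Linial and Meshulam~\cite{ALM}.

\section{Definitions and Preliminary Results}\label{prelim}

We write $(x)_i=x(x-1)\cdots(x-i+1)$. A \emph{complex} is a family of finite sets, its \emph{faces}, which is closed under taking subsets. Its \emph{vertices} are the elements of its faces, and an \emph{$i$-face} is a face with $i$ elements.

\begin{thm}[Keevash~{\cite[Thm.\,7.4]{Ke2}}]\label{keevash}
For $2\le t<k$ there is an integer $h\ge k+t$ such that for every $\omega>0$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $\Phi$ be a complex with $n\ge n_0$ vertices, and let $H$ be a set of $t$-faces satisfying:
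\begin{enumerate}
\item[(K1)] For $0\le i<t$, the number of members of $H$ containing any given $i$-set is divisible by $\binom{k-i}{t-i}$.
\item[(K2)] For every set $F$ of at most $h$ vertices there are at least $\omega n$ vertices $x\notin F$ such that, for every face $S\subseteq F$ with $|S|<k$, the set $S\cup\{x\}$ is a face, and belongs to $H$ if $|S|=t-1$.
\item[(K3)] The $k$-faces all of whose $t$-subsets lie in $H$ can be given weights in $[\omega n^{t-k},\omega^{-1}n^{t-k}]$ so that the total weight of those containing any given member of $H$ is within $\varepsilon$ of $1$.
\end{enumerate}
Then there is a family of $k$-faces whose $t$-subsets all lie in $H$ and cover each member of $H$ exactly once.
\end{thm}

This is the case of clique decompositions in the cited theorem, applied to the labelled complex of all injections from subsets of $\{1,\dots,k\}$ onto faces of $\Phi$. One may take $h=k\cdot2^{50k^3}$. Adding vertices one at a time by (K2) gives the extendability hypotheses of~\cite{Ke2}, and dividing the weights in (K3) by $k!$ gives the regularity hypothesis.

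\begin{lem}\label{frac}
There is $\eta=\eta(k)$ with $0<\eta<1/4$ such that the following holds. Let $\Phi$ be a complex with $n$ vertices in which every face of size less than $k+t$ can be enlarged to a face by at least $(1-\eta)n$ different vertices. For each $t$-face $e$ let $d_e\in[1,1+2\eta]$. Then there are weights $x_Q\in[\frac12n^{t-k},2k!\,n^{t-k}]$ on the $k$-faces with $\sum_{Q\supseteq e}x_Q=d_e$ for all $e$.
\end{lem}

\begin{proof}
Start with the constant weight $(k-t)!\,n^{t-k}$. The sum at $e$ then falls short of $d_e$ by some $\eta_e\in[0,(k+2)\eta]$.

The inclusion matrix of the $t$-subsets against the $k$-subsets of a $(k+t)$-set is square and non-singular~\cite{Go}. So for each $(k+t)$-face $J\supseteq e$ there are weights on the $k$-subsets of $J$, bounded in terms of $k$, whose sum is $1$ at $e$ and $0$ at every other $t$-set. For every $e$, add $\eta_e$ times the average of these weightings over all such $J$. All sums are now correct.

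Each $e$ lies in at least $(n/2)^k/k!$ faces $J$, and each $k$-face lies in at most $n^t$. Hence each weight has changed by at most $C(k)\eta n^{t-k}$, which suffices for small $\eta$.
\end{proof}

We also use McDiarmid's inequality~\cite{McD}. If a function of independent random variables changes by at most $c_i$ when the $i$-th variable is altered, then it deviates from its mean by $\lambda$ or more with probability at most $2\exp(-2\lambda^2/\sum c_i^2)$.

The next two results are needed only in Section~\ref{nonexist}. The second depends on the classification of the finite simple groups.

\begin{thm}[P\'alfy~\cite{Pa}, Wolf~\cite{Wo}]\label{PW}
A solvable primitive group of degree $n$ has order at most $n^{13/4}$.
\end{thm}

\begin{thm}[Liebeck and Shalev~\cite{LS}]\label{LiSh}
There is an absolute constant $K_0$ such that a primitive group of degree $n$ with no section isomorphic to $A_m$, where $m\ge5$, has a base of size at most $K_0m$, and hence order at most $n^{K_0m}$.
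\end{thm}

\section{The Existence of Steiner $t$-Designs with Few Orbits}\label{exist}

\begin{mthm}\label{main1}
Let $3\le t<k$. There are a prime $p$ and positive integers $v_0,C$ such that, for every $d\ge0$, some $t$-$(v_0p^d,k,1)$ design admits a nilpotent group of automorphisms with exactly $\gcd(k,t-1)$ orbits on points and at most $C(d+1)^{t-1}$ orbits on flags.
\end{mthm}

\subsection{The Groups and the Reduction to Flats}

Put $\kappa=\gcd(k,t-1)$. For each prime $\rho\le k$, take whichever of $k$ and $t-1$ is divisible by the smaller power of $\rho$. Choose $u\ge1$ congruent to this number modulo the $\rho$-part of $(k!)^2$, for all such $\rho$ simultaneously. Then $u/\kappa$ is an integer prime to $k!$. Moreover,
\begin{equation}\label{adm}
(k-i)_{t-i}\mid(N-i)_{t-i}\qquad\text{for $0\le i<t$ and $N\equiv u\pmod{k!}$},
\end{equation}
because the left side divides $k!$ and the divisibility holds for both $N=k$ and $N=t-1$.

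Let $h$ and $\eta$ be as in Section~\ref{prelim}. Choose a prime $p\equiv1\pmod{k!}$ which is large in terms of $k,h,\eta$. Then choose a vector space $E$ over $\F_p$ whose dimension $D$ is large in terms of all previous data. Until the end of this section, asymptotic notation refers to $D\to\infty$, and implied constants may depend on $k$ and $p$.

Let $L$ be the additive group of polynomials of degree less than $t$ with coefficients in $E$. An element of $L$ is uniquely determined by arbitrarily prescribed values at any $t$ elements of $\F_p$. Since $t\ge3$, we have:
\begin{itemize}
\item[($*$)] if $\ell\in L$ is chosen uniformly subject to prescribed values at one or two elements of $\F_p$, then its value at any other element is uniform in $E$.
\end{itemize}

Let $U_d$ be the group of all maps of $\F_p^d$ of the form
\[x_i\mapsto x_i+f_i(x_1,\dots,x_{i-1})\qquad(1\le i\le d),\]
with each $f_i$ affine. This is a transitive $p$-group. Put
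\[X_d=\F_p^d\times\Z_u\times L,\qquad G_d=U_d\times\kappa\Z_u\times L,\]
where the last two factors of $G_d$ act by translation. The group $G_d$ is nilpotent, has order prime to $k!$, and has $\kappa$ orbits on $X_d$. We call the first component of a point its \emph{vector} and the last its \emph{label}. A set of points is \emph{spanning} if its vectors affinely span $\F_p^d$.

\begin{prop}\label{ingredient}
For $0\le j<t$ there is a $G_j$-invariant family $\B_j$ of $k$-subsets of $X_j$ whose $t$-subsets are all spanning and cover each spanning $t$-set exactly once.
\end{prop}

\begin{proof}[Deduction of Main Theorem~\ref{main1}]
Let $W$ be a flat of $\F_p^d$ of dimension $j<t$. Call $i$ a \emph{pivot} of $W$ if, on $W$, the coordinate $x_i$ is not an affine function of $x_1,\dots,x_{i-1}$. There are $j$ pivots, and projection onto the pivot coordinates is an affine isomorphism $\varphi_W:W\to\F_p^j$. Use $\varphi_W^{-1}$ to copy $\B_j$ onto $W\times\Z_u\times L$, and let $\B$ be the union of these copies over all $W$.

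The vectors of a $t$-set span a unique flat $W$, and only the copy belonging to $W$ can cover this $t$-set. Hence $(X_d,\B)$ is a $t$-$(v_0p^d,k,1)$ design with $v_0=u|L|$.

For $\gamma\in U_d$, the flats $W$ and $\gamma W$ have the same pivots. On $W$, every non-pivot coordinate is an affine function of the earlier pivot coordinates, so $\varphi_{\gamma W}\gamma\varphi_W^{-1}\in U_j$. Thus $G_d$ preserves $\B$.

Subtracting these affine functions from the non-pivot coordinates defines an element of $U_d$ which maps $W$ to a coordinate subspace. So $G_d$ has at most $k\sum_{j<t}\binom dj|\B_j|$ orbits on flags.
\end{proof}

In particular, one finite table $\B_0,\dots,\B_{t-1}$ describes the designs for all $d$.

It remains to prove Proposition~\ref{ingredient}. \emph{For the rest of this section we fix $j$ and write $X=X_j$ and $G=G_j$.} We put $Z=\F_p^j\times\Z_u$ and $\Gamma=U_j\times\kappa\Z_u$, so that $X=Z\times L$ and $G=\Gamma\times L$.

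\subsection{Good Sets}

For $P\subseteq X$, let $\rk P$ be the maximal number of affinely independent vectors of points of $P$. Call $P$ \emph{good} if
\[|S|-\rk S\le t-j-1\qquad\text{for all $S\subseteq P$ with $|S|\le t$.}\]
The good sets form a $G$-invariant complex. A set with at least $t$ points is good if and only if all its $t$-subsets are spanning.

A point $x$ is \emph{generic over} $P$ if $x\notin P$ and its vector lies in no proper flat of $\F_p^j$ spanned by vectors of points of $P$. The second condition excludes a proportion at most $2^{|P|}/p$ of the vectors. We only use it with $|P|$ bounded in terms of $k$ and $h$, so that this proportion is as small as we like.

\begin{lem}\label{good}
\begin{enumerate}
\item[(a)] The stabilizer in $G$ of a spanning $t$-set is trivial.
\item[(b)] If $S\subseteq P$ is good and $x$ is generic over $P$, then $S\cup\{x\}$ is good.
\item[(c)] Some family of good $k$-sets covers each spanning $t$-set exactly once.
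\end{enumerate}
\end{lem}

\begin{proof}
(a) The stabilizer has order prime to $t!$, so it fixes the set pointwise. It therefore fixes an affine basis, and its translation components vanish.

(b) Let $S'\subseteq S$ with $|S'|<t$. If $S'$ is not spanning, then adding $x$ raises both its size and its rank by $1$. If $S'$ is spanning, then $|S'|+1-(j+1)\le t-j-1$.

(c) Apply Theorem~\ref{keevash} to the complex of good sets, with $H$ the set of all spanning $t$-sets. Conditions (K2) and (K3) follow from (b) and Lemma~\ref{frac}.

For (K1), let $I$ be a set of $i<t$ points, and let $W$ be a non-empty flat containing their vectors. The number of $t$-sets containing $I$ whose vectors lie in $W$ is $\binom{N-i}{t-i}$, where $N=|W|u|L|\equiv u\pmod{k!}$. By~\eqref{adm} it is divisible by $\binom{k-i}{t-i}$. By induction on $\dim W$, so is the number of these $t$-sets whose vectors span $W$.
\end{proof}

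The family in (c) need not be invariant. It will serve only to verify a divisibility condition.

\subsection{A Complex Representing the Orbits}

We construct a complex, much smaller than $X$, in which each orbit of spanning $t$-sets appears boundedly often. Fix linearly independent elements $c(a,z)\in E$ for $a\in\F_p$ and $z\in Z$, and put
\[Y=\{(a,z,\ell)\in\F_p\times Z\times L:\ \ell(a)=c(a,z)\},\qquad\pi(a,z,\ell)=(z,\ell)\in X.\]
We call $a$ the \emph{direction} and $\ell$ the label of $(a,z,\ell)$.

Any $t+1$ values of an element of $L$ are linearly dependent, so at most $t$ elements of $Y$ share a label. An element is \emph{solitary} if no other element has its label. By ($*$), for each $a$ and $z$, all but a proportion $o(1)$ of the elements $(a,z,\ell)\in Y$ are solitary.

For $S\subseteq Y$, let $\overline S$ be the set of all elements of $Y$ whose label occurs in $S$. Let $\Phi$ be the complex of all $S\subseteq Y$ such that
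\begin{itemize}
\item the elements of $S$ have distinct directions, and
\item $\pi$ maps $\overline S$ injectively onto a good set.
\end{itemize}
Solitary elements are vertices, so $\Phi$ has $n=(1-o(1))|Y|$ vertices, where $|Y|=p|Z||E|^{t-1}$. The $t$-faces of $\Phi$ are called \emph{edges}. Two edges are \emph{equivalent} if their images under $\pi$ lie in the same $G$-orbit, and a \emph{class} is an equivalence class of edges.

Given $m$ labels, let $\Lambda\le E$ be the span of their coefficients, so that $\dim\Lambda\le tm$. A direction $a$ is \emph{exceptional} for these labels if one of the following holds:
\begin{enumerate}
\item[(E1)] two distinct labels among them take the same value at $a$;
\item[(E2)] some element of $\Lambda$ is a linear combination of at most $t+3$ of the $c(b,z)$, in which some $c(a,z)$ has a non-zero coefficient.
\end{enumerate}
The span of all the elements of $\Lambda$ occurring in (E2) is spanned by at most $tm$ of them. So there are at most $tm^2+(t+3)tm$ exceptional directions.

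Let $T=\{(z_s,\ell_s):1\le s\le t\}$ be a spanning $t$-set, and let $a_1,\dots,a_t$ be distinct directions. There is a unique $\theta\in L$ for which all $(a_s,z_s,\ell_s+\theta)$ lie in $Y$. By Lagrange interpolation,
\begin{equation}\label{lagrange}
\theta(b)=\sum_{s=1}^t\lambda_s(b)\big(c(a_s,z_s)-\ell_s(a_s)\big),
\end{equation}
where $\lambda_s(b)\in\F_p$ is non-zero whenever $b\notin\{a_1,\dots,a_t\}$. We call the set of these $t$ elements of $Y$ the \emph{placement} of $T$ in the directions $a_s$, and $\theta$ its \emph{shift}.

\begin{lem}\label{place}
\begin{enumerate}
\item[(a)] If no $a_s$ is exceptional for the labels of $T$, then the placement $e$ satisfies $\overline e=e$, and hence is an edge.
\item[(b)] The classes correspond bijectively to the $G$-orbits of spanning $t$-sets. The class of an edge $e$ has size $r(e)\in[(1-\eta)r,r]$, where $r=|\Gamma|\,(p)_t$.
\end{enumerate}
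\end{lem}

\begin{proof}
(a) Suppose that $(\ell_i+\theta)(b)=c(b,z)$. If $b\notin\{a_1,\dots,a_t\}$, then~\eqref{lagrange} gives $\sum_s\lambda_s(b)c(a_s,z_s)-c(b,z)\in\Lambda$, so $a_1$ satisfies (E2). Hence $b=a_s$ for some $s$, and
\[(\ell_i-\ell_s)(a_s)=c(a_s,z)-c(a_s,z_s).\]
The failure of (E2) at $a_s$ gives $z=z_s$, and then the failure of (E1) gives $\ell_i=\ell_s$. So $(b,z,\ell_i+\theta)\in e$.

(b) An edge whose image lies in the orbit of $T$ is a placement of $\gamma T$ for some $\gamma\in\Gamma$. By Lemma~\ref{good}(a), it determines both $\gamma$ and the directions. There are $r$ choices for these data. As $p$ is large, (a) shows that at least $(1-\eta)r$ of them give edges.
\end{proof}

\begin{lem}\label{extend}
Let $F$ be a set of at most $h$ vertices of $\Phi$. At least $(1-\eta)n$ vertices $x\notin F$ have the following properties.
\begin{enumerate}
\item[(a)] The set $S\cup\{x\}$ is a face for every face $S\subseteq F$.
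\item[(b)] The edges $S\cup\{x\}$, where $S\subseteq F$ is a $(t-1)$-face, are pairwise inequivalent, and none is equivalent to an edge inside $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Discard all $x\in Y$ which are not solitary, or lie in an edge equivalent to an edge inside $F$, or have label $\frac12(\ell+\ell')$ for labels $\ell,\ell'$ of $F$ (possibly equal). These are $o(n)$ elements. Next discard those whose direction occurs in $F$, and those for which $\pi(x)$ is not generic over $\pi(\overline F)$. This removes a further proportion at most $(h+2^{th})/p$. The remaining elements satisfy (a) and the last assertion of (b).

Suppose that $S\ne S'$ are $(t-1)$-faces in $F$, and that $g\in G$ maps $\pi(S\cup\{x\})$ to $\pi(S'\cup\{x\})$. If $g$ moved $\pi(x)$, it would map $\pi(x)$ into $\pi(S')$ and some point of $\pi(S)$ to $\pi(x)$. The label of $x$ would then be the mean of two labels of $F$, which we excluded.

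So $g$ fixes $\pi(x)$, and hence $g\in U_j$. Thus $S$ and $S'$ have the same labels, and $S'\subseteq\overline S$. It follows that $\pi(S)\ne\pi(S')$, that $g\neq1$, and that $\pi(S\cup S')$ is good. There are two cases.

\emph{Case} (1): $\rk\pi(S)=j+1$. Then $g$ is determined by a bijection $\pi(S)\to\pi(S')$. Each of these at most $t!$ maps $g\ne 1$ fixes at most $p^{j-1}$ vectors.

\emph{Case} (2): $\rk\pi(S)=j$. Adding a point of $\pi(S')\setminus\pi(S)$ to $\pi(S)$ gives a spanning set. So the vectors of $\pi(S)$ and of $\pi(S')$ span different hyperplanes. Choose affinely independent vectors $y_1,\dots,y_j$ of $\pi(S)$, and let $y$ be the vector of $\pi(x)$. In homogeneous coordinates $g$ has determinant $1$, so
\[\det(y_1,\dots,y_j,y)=\det(gy_1,\dots,gy_j,y).\]
The two sides are affine functions of $y$ with different zero sets, so at most $p^{j-1}$ vectors $y$ satisfy this equation. There are at most $t!$ possibilities for the tuple $(gy_1,\dots,gy_j)$.

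Taking all pairs $S,S'$ into account, we lose a further proportion at most $4^ht!/p$. Since $p$ is large, the lemma follows.
\end{proof}

\subsection{The Divisibility Conditions}

The next lemma shows that the $k$-faces of $\Phi$ detect the same invariant relations as all good $k$-sets of $X$.

\begin{lem}\label{transport}
Let $w$ be a $G$-invariant map from the spanning $t$-sets to an abelian group. For a good $k$-set $B$, let $\widehat w(B)$ be the sum of $w$ over the $t$-subsets of $B$. If $\widehat w(\pi(Q))=0$ for every $k$-face $Q$ of $\Phi$, then $\widehat w(B)=0$ for every good $k$-set $B$.
\end{lem}

\begin{proof}
An \emph{$i$-box} consists of ordered pairs of points $(x_s^0,x_s^1)$, $1\le s\le i$, and single points $x_{i+1},\dots,x_k$, such that
\[B_\delta=\{x_1^{\delta_1},\dots,x_i^{\delta_i},x_{i+1},\dots,x_k\}\]
is a good $k$-set for every $\delta\in\{0,1\}^i$. Its \emph{value} is $\sum_\delta(-1)^{|\delta|}\widehat w(B_\delta)$, where $|\delta|=\sum_s\delta_s$. We show by downward induction on $i$ that all $i$-boxes have value $0$. The case $i=0$ is the lemma.

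For $i=t+1$ the terms cancel, since any $t$ of the $k$ positions omit one of the first $t+1$. Let $i\le t$, and assume the claim for $i+1$. Then the value of an $i$-box is unchanged when one of its single points is replaced by a point generic over the box, because the difference is the value of an $(i+1)$-box.

Fix an $i$-box with point set $P$, and let $\Lambda$ be the span of the coefficients of its labels. Choose $2t$ distinct directions $a_s^0,a_s^1$, $1\le s\le t$, none of them exceptional for these labels. For $\delta\in\{0,1\}^i$ put $\delta_s=0$ when $s>i$, and let $T_\delta$ consist of the first $t$ points of $B_\delta$. Let $e_\delta$ be the placement of $T_\delta$ in the directions $a_s^{\delta_s}$, and let $\theta_\delta$ be its shift. By Lemma~\ref{place}(a), $\overline{e_\delta}=e_\delta$.

Put $\psi_a(z,\ell)=\ell(a)-c(a,z)$. Choose points $y_1,\dots,y_i$ in turn, each generic over $P$ and its predecessors, so that
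\begin{equation}\label{link}
\psi_{a_s^0}(y_s)=\psi_{a_s^0}(x_s^0),\qquad\psi_{a_s^1}(y_s)=\psi_{a_s^1}(x_s^1).
\end{equation}
Once the $Z$-component of $y_s$ is chosen, this prescribes two values of its label $\ell$. By ($*$), we may also require that $(\ell+\theta_\delta)(b)\notin c(b,Z)$ for all $\delta$ and all $b\notin\{a_s^0,a_s^1\}$.

By~\eqref{link}, the triple $(a_s^{\delta_s},y_s+\theta_\delta)$ belongs to $Y$. We claim that it is solitary. Only the direction $b=a_s^{1-\delta_s}$ remains to be checked, and $b$ is not a direction of $e_\delta$. Suppose that $(\ell+\theta_\delta)(b)=c(b,z')$. Substituting~\eqref{lagrange} and~\eqref{link} gives an element of $\Lambda$ which is a combination of $t$ terms in the directions of $e_\delta$, all with non-zero coefficients, and three terms in the direction $b$. Then the directions of $e_\delta$ satisfy (E2), contrary to their choice.

For $\delta\in\{0,1\}^i$, consider the box with pairs $(x_s^{\delta_s},y_s)$ and the original single points. Since formally $x_s^0-x_s^1=(x_s^0-y_s)-(x_s^1-y_s)$, the value of the original box is the alternating sum of the values of these boxes.

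Fix $\delta$. Replace $x_{t+1},\dots,x_k$ in turn by generic points whose translates by $\theta_\delta$ are images of solitary elements of $Y$, in directions not used so far. This does not change the value. By Lemma~\ref{good}(b), the union of $T_\delta$, the points $y_s$ and the new points is good. Hence each of the $2^i$ sets of the box, translated by $\theta_\delta$, is the image of a $k$-face of $\Phi$. The value of the box is therefore $0$.
\end{proof}

Define a finite abelian group $A$, of exponent dividing $k!$, by
\[A=\bigoplus_{I\in\Phi,\ |I|<t}\Z\Big/\binom{k-|I|}{t-|I|}\Z.\]
For an edge $e$, let $\partial e\in A$ have entry $1$ at the proper subsets of $e$ and entry $0$ elsewhere. A set $H$ of edges satisfies (K1) if and only if $\sum_{e\in H}\partial e=0$. For every $k$-face $Q$ we have
\begin{equation}\label{clique}
\sum_{e\subseteq Q}\partial e=0.
\end{equation}
Let $A_0\le A$ be generated by the differences $\partial e-\partial e'$ of equivalent edges. A \emph{transversal} is a set containing exactly one edge from each class.

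\begin{lem}\label{defect}
For every transversal $H$ we have $\sum_{e\in H}\partial e\in A_0$.
\end{lem}

\begin{proof}
Let $\chi:A\to\mathbb{Q}/\Z$ be a homomorphism vanishing on $A_0$. Then $\chi(\partial e)$ depends only on the class of $e$. By Lemma~\ref{place}(b), it defines a $G$-invariant function $w$ on the spanning $t$-sets.

By~\eqref{clique} and Lemma~\ref{transport}, $\widehat w$ vanishes on all good $k$-sets. By Lemma~\ref{good}(c), the sum of $w$ over all spanning $t$-sets is therefore $0$. By Lemma~\ref{good}(a), this sum equals $|G|\sum_{e\in H}\chi(\partial e)$. Since $|G|$ is prime to $k!$, we get $\chi(\sum_{e\in H}\partial e)=0$. This holds for every such $\chi$, which proves the lemma.
\end{proof}

\subsection{The Choice of a Transversal}\label{choice}

We make the following random choices independently for each class. We select one of its edges uniformly. Independently of this, we put the class into at most one of the sets $R_1,\dots,R_{D^2}$, each with probability $D^{-3}$. Let $H_0$ be the resulting transversal. A class is \emph{reserved} if it lies in some $R_l$, which happens with probability $1/D$. Note that $n=p^{\Theta(D)}$.

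\begin{lem}\label{generate}
With probability $1-o(1)$, for every $l$ the group $A_0$ is generated by the differences $\partial f-\partial f'$ with $f,f'$ in a common class of $R_l$.
\end{lem}

\begin{proof}
Let $e,e'$ be equivalent, say $\pi(e')=g\pi(e)$ with $g=(\gamma,\theta)$. If $\theta=0$, then $e$ and $e'$ have the same set of labels. At most $2^{t^2}<r(e)$ edges have this set of labels, so we can pass through a third edge of the class. It therefore suffices to treat pairs with $\theta\ne0$.

We enlarge $e$ and $e'$ simultaneously, one vertex at a time. Choose unused directions $b\ne b'$ which are not exceptional for the labels $0,\theta$. Then $\theta(b)$ is not of the form $c(b,z)-c(b,z')$, and likewise for $b'$. Choose $z\in Z$ whose vector is generic over $\pi(\overline e)$, over $g^{-1}\pi(\overline{e'})$, and over the points already added to $\pi(e)$. Finally choose $\ell$ with
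\[\ell(b)=c(b,z),\qquad(\ell+\theta)(b')=c(b',\gamma z).\]
There are $|E|^{t-2}\ge|E|$ choices for $\ell$. By the choice of $b,b'$ and by ($*$), for all but a proportion $o(1)$ of them both $(b,z,\ell)$ and $(b',\gamma z,\ell+\theta)$ are solitary. Add these vertices to $e$ and $e'$, respectively.

After $k-t$ steps we obtain $k$-faces $Q\supseteq e$ and $Q'\supseteq e'$ with $\pi(Q')=g\pi(Q)$. By~\eqref{clique},
\[\partial e-\partial e'=-\sum_{f\subseteq Q,\ f\ne e}(\partial f-\partial f'),\]
where $f'\subseteq Q'$ is the edge corresponding to $f$. So $\partial e-\partial e'$ lies in the required subgroup if the classes of all these edges $f$ belong to $R_l$.

Classes have bounded size. We can therefore repeat the construction $\Omega(|E|)$ times, each time choosing the new vertices of $Q$ outside all edges of the classes used before. Different repetitions then involve disjoint sets of classes, and each succeeds for a given $l$ with probability at least $D^{-3\binom kt}$. All of them fail with probability at most $\exp(-|E|^{1-o(1)})$. A union bound over $e,e'$ and $l$ finishes the proof.
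\end{proof}

\begin{lem}\label{robust}
There is $\omega>0$, independent of $D$, such that the following holds with probability $1-o(1)$. Every transversal $H$ which agrees with $H_0$ on the unreserved classes satisfies \emph{(K2)}, and satisfies \emph{(K3)} with error $o(1)$.
\end{lem}

\begin{proof}
For (K2), fix $F$. Count those vertices $x$ of Lemma~\ref{extend} for which all the edges $S\cup\{x\}$ in part (b) lie in $H_0$ and have unreserved classes. For each $x$ these classes are distinct, so the expected count is at least $\frac12n(2r)^{-2^h}$. The count depends on $O(n)$ classes, and each changes it by at most $r$. By McDiarmid's inequality it is at least half its mean, except with probability $\exp(-\Omega(n))$. There are only polynomially many sets $F$.

For (K3), let $\Phi^*$ consist of the faces containing no two distinct equivalent edges. It has the same edges as $\Phi$. It also contains every $k$-face whose edges all lie in one transversal. By Lemma~\ref{extend}, we may apply Lemma~\ref{frac} to $\Phi^*$ with $d_e=r/r(e)$. From the resulting weights $x_Q$ define
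\[y_Q=\frac{x_Q}{r}\prod_{f\subseteq Q}r(f)=\Theta(n^{t-k}).\]

For an edge $e$, consider the $k$-faces $Q\supseteq e$ of $\Phi^*$. Let $\Sigma_e$ be the sum of $y_Q$ over those whose edges other than $e$ all lie in $H_0$. Let $\Sigma'_e$ be the sum over those having an edge other than $e$ in a reserved class. Then
\[\mathbb{E}\,\Sigma_e=\sum_{Q\supseteq e}x_Q\frac{r(e)}{r}=1,\qquad\mathbb{E}\,\Sigma'_e=O(1/D).\]

An edge $f\ne e$ lies in at most $n^{k-t-|f\setminus e|}$ of these faces. So the choices for one class change either sum by $O(\sum_fn^{-|f\setminus e|})$, where $f\ne e$ runs over the class. Since classes have bounded size, the squares of these bounds add up to $O(1/n)$. By McDiarmid's inequality, with probability $1-o(1)$ all the sums $\Sigma_e$ and $\Sigma'_e$ are within $n^{-1/3}$ of their means.

For $H$ as in the statement and $e\in H$, the total weight in (K3) differs from $\Sigma_e$ by at most $\Sigma'_e$. It is therefore $1+o(1)$.
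\end{proof}

Fix an outcome for which the conclusions of Lemmas~\ref{generate} and~\ref{robust} both hold. We now alter $H_0$ on the reserved classes so as to satisfy (K1).

Select a new uniform random edge in each reserved class, independently, and let $H$ be the transversal obtained. Put
\[\xi=\sum_{e\in H}\partial e-\sum_{e\in H_0}\partial e\in A_0.\]
We claim that $\xi$ takes every value in $A_0$ with positive probability.

For a complex character $\chi$ of $A_0$, let $N_l(\chi)$ be the number of classes in $R_l$ containing edges $f,f'$ with $\chi(\partial f-\partial f')\ne1$. There is $\vartheta<1$, depending only on $k$ and $r$, which bounds the modulus of any average of at most $r$ roots of unity of order dividing $k!$ that are not all equal. Hence
\[|\mathbb{E}\,\chi(\xi)|\le\prod_l\vartheta^{N_l(\chi)}.\]
By Lemma~\ref{generate}, $\chi$ is determined by its values on the differences from any one $R_l$. Each class admits at most $(k!)^r$ patterns of such values, and there are at most $n^t$ classes. So H\"older's inequality gives
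\[\sum_\chi|\mathbb{E}\,\chi(\xi)|\le\prod_{l=1}^{D^2}\Big(\sum_\chi\vartheta^{D^2N_l(\chi)}\Big)^{1/D^2}\le\big(1+(k!)^r\vartheta^{D^2}\big)^{n^t}=1+o(1).\]
The trivial character contributes $1$ to the left side, so the others contribute less than $1$ in total. Fourier inversion on $A_0$ proves the claim.

By Lemma~\ref{defect}, we can thus choose $H$ with $\sum_{e\in H}\partial e=0$. This transversal satisfies (K1), and by Lemma~\ref{robust} it also satisfies (K2) and (K3). For large $D$, Theorem~\ref{keevash} yields a family $\mathcal Q$ of $k$-faces which decomposes $H$. Put
\[\B_j=\{g\pi(Q):g\in G,\ Q\in\mathcal Q\}.\]
This is a $G$-invariant family of good $k$-sets. Every spanning $t$-set equals $g\pi(e)$ for a unique $e\in H$ and, by Lemma~\ref{good}(a), a unique $g\in G$. The edge $e$ lies in a unique member of $\mathcal Q$. So the $t$-set lies in exactly one member of $\B_j$.

\medskip
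\noindent Proposition~\ref{ingredient}, and with it Main Theorem~\ref{main1}, is proved.

\section{The Non-Existence of Steiner $t$-Designs with Fewer Orbits}\label{nonexist}

\begin{mthm}\label{main2}
There is an absolute constant $K$ with the following property. Let $\D$ be a $t$-$(v,k,1)$ design with $4\le t<k$ and $v$ large in terms of $k$. Let $G\le\Aut(\D)$ have $N$ orbits on blocks. Then, for some $c=c(k)>0$:
\begin{enumerate}
\item[(1)] if $G$ is solvable, then $N\ge c(\log v/\log\log v)^{t-1}$;
\item[(2)] if $t\ge K(k-t)$, then $N\ge c(\log v/\log\log v)^{t-4(k-t)-3}$.
\end{enumerate}
\end{mthm}

\subsection{Solvable Groups of Automorphisms}

Every $t$-tuple of points lies in a block, so $G$ has at most $k^tN$ orbits on $X^t$. Part~(1) thus follows from Theorem~\ref{PW} and the case $s=t$ of the next lemma.

\begin{lem}\label{tuples}
Let $s\ge2$, and let $G$ be a permutation group on a set $X$ of size $v$, with $v$ large in terms of $s$. Suppose that every primitive group of degree $n$ which is a section of $G$ has order at most $n^{s-1/2}$. Then $G$ has at least $c_s(\log v/\log\log v)^{s-1}$ orbits on $X^s$, where $c_s>0$.
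\end{lem}

\begin{proof}
Let $M$ be the number of orbits on $X^s$. We may assume that $M\le(\log v)^s$. Choose an orbit $\Delta\subseteq X$ of size at least $v/M$, and a maximal chain of blocks of imprimitivity
\[\{x\}=\Delta_0\subset\Delta_1\subset\dots\subset\Delta_m=\Delta.\]
The stabilizer of $\Delta_i$ acts primitively on the $n_i=|\Delta_i|/|\Delta_{i-1}|$ images of $\Delta_{i-1}$ inside $\Delta_i$, with at most $M$ orbits on $s$-tuples. The order bound gives $n_i^{1/2}\le M$. Hence
\[m\ge\frac{\log(v/M)}{2\log M}\ge\frac{\log v}{4s\log\log v}.\]

Choose $y_i\in\Delta_i\setminus\Delta_{i-1}$. The least $i$ for which two points lie in a common image of $\Delta_i$ is invariant under $G$. So the tuples $(x,y_{i_1},\dots,y_{i_{s-1}})$ lie in distinct orbits, and $M\ge m^{s-1}$.
\end{proof}

\subsection{Arbitrary Groups of Automorphisms}

\begin{lem}\label{fixed}
Let $\D$ be a $t$-$(v,k,1)$ design with $t<k$ and $v>tk$, and let $\rho$ be a prime with $k-t+1<\rho<t$. Then an automorphism $g$ of order $\rho$ fixes fewer than $2\rho$ points.
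\end{lem}

\begin{proof}
First, $g$ moves at least $t$ points. Suppose not, and let $x$ be moved. A given second point lies in a proportion $(k-1)/(v-1)$ of the blocks through $x$, so some block through $x$ contains no other moved point. This block contains $k-1\ge t$ fixed points. It is therefore invariant, which forces $x$ to be fixed.

Now suppose that $g$ has $f\ge2\rho$ fixed points. Choose $\tau_0\equiv t\pmod\rho$ with $1\le\tau_0\le\rho$. Let $\tau\in\{\tau_0,\tau_0+\rho\}$, so that $\tau\le\min(t,f)$. Form a $(t-1)$-set $S$ from $(t-\tau)/\rho$ cycles of length $\rho$ and $\tau-1$ fixed points.

For each further fixed point $z$, the block through $S\cup\{z\}$ is invariant. Its remaining $k-t<\rho$ points must all be fixed. These blocks therefore partition the $f-\tau+1$ fixed points outside $S$ into sets of size $k-t+1$. Comparing the two values of $\tau$ shows that $k-t+1$ divides $\rho$, which is impossible.
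\end{proof}

To prove Part~(2), put $a=k-t$ and $K=5K_0+7$. By Bertrand's postulate there is a prime $\rho$ with $a+1<\rho\le2a+1$, and then $\rho<t$. By Lemma~\ref{fixed}, the pointwise stabilizer $G'$ of any $2\rho$ points has order prime to $\rho$. In particular, it has no section $A_{\rho+2}$.

Put $s=t-2\rho$. Since $\rho\le3a$, we have $s\ge K_0(\rho+2)+1$. By Theorem~\ref{LiSh}, Lemma~\ref{tuples} applies to $G'$. The number of orbits of $G'$ on $X^s$ is at most the number of orbits of $G$ on $X^t$, and $s-1\ge t-4a-3$.

\medskip
\noindent This proves Main Theorem~\ref{main2}.

\subsection{The Affine Special Linear Group}

Replacing $U_d$ by $ASL(d,p)$ in Section~\ref{exist} would give boundedly many orbits. We close by showing that this is impossible for $t\ge4$, whatever the block size.

\begin{prop}\label{noSL}
Let $4\le t<k$, let $p$ be a prime, and let $d$ be large in terms of $k$. No $t$-$(v,k,1)$ design on a set $\F_p^d\times\Omega$ is invariant under $ASL(d,p)$ acting on the first factor.
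\end{prop}

\begin{proof}
If $k=t+1$, a cyclic permutation of three coordinates contradicts Lemma~\ref{fixed} with $\rho=3$. So let $k\ge t+2$.

The pointwise stabilizer of a flat of dimension less than $t$ is transitive on the vectors outside the flat, and there are more than $k$ of these. Hence the vectors of a block lie in the flat spanned by the vectors of any $t$ of its points.

Let $B$ be the block through a $t$-set $T$ whose vectors are affinely independent and whose $\Omega$-components are equal. Then every $t$ points of $B$ have affinely independent vectors. Each transposition $(x_1\,x_2)$ of $T$ is induced by an element of $ASL(d,p)$, which preserves $B$. If this element moved some $y\in B\setminus T$ to $y'\neq y$, then $y-y'$ would be parallel to $x_1-x_2$. The four points $x_1,x_2,y,y'$ of $B$ would have dependent vectors, which is impossible as $t\ge4$.

So every point of $B\setminus T$ has all its barycentric coordinates with respect to $T$ equal. There are at least two such points, and they have the same vector. This is a contradiction.
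\end{proof}

\end{document}
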